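\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Terminal permutations and counterexamples to two conjectures of Chen--Yang on the Euler genus of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the numbers $g_k(\Sigma)$ of embeddings of Euler genus $k$ of a signed graph $\Sigma$. Chen and Yang conjectured that the sequences $(g_{2j}(\Sigma))_j$ and $(g_{2j+1}(\Sigma))_j$ are always unimodal. We disprove both conjectures. To do so, we record the faces of a piece of a graph by a permutation of its loose ends, and follow this permutation as pieces are combined. We obtain explicit planar cubic counterexamples on $66$ and $68$ vertices, each with a single negative edge. We then show that, for either parity and still with a single negative edge, any given number of consecutive terms can have any prescribed relative order. Finally, we construct simple $3$-connected planar cubic signed graphs whose odd-indexed sequence has arbitrarily many peaks.
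\end{abstract}

\section{Introduction}

A \emph{signed graph} $\Sigma$ is a finite connected graph, possibly with parallel edges, each edge of which is declared positive or negative. We use the following standard description of its embeddings~\cite{MT,Zas}.

\noindent\emph{Rotation system:} a choice, at every vertex, of a cyclic order of the incident half-edges.

\noindent\emph{Faces:} replace the vertices by oriented discs and the edges by bands, attached in the chosen cyclic orders, with a half-twist in the band of each negative edge. The faces are the boundary components of the resulting surface.

\noindent\emph{Euler genus:} the number $2-V+E-F$, where $V$, $E$ and $F$ count the vertices, edges and faces.

Let $g_k(\Sigma)$ be the number of rotation systems of Euler genus $k$. Identifying mirror images would halve all these numbers for the graphs considered here, and would not affect any comparison between them. A sequence $(a_j)$ has \emph{at least $r$ peaks} if there are indices $k_1<l_1<k_2<\dots<l_{r-1}<k_r$ such that $a_{l_i}<\min\{a_{k_i},a_{k_{i+1}}\}$ for all $i<r$. It is \emph{unimodal} if it does not have two peaks.

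If all edges are positive, then the Euler genus is always even, and $(g_{2j}(\Sigma))_j$ is the genus distribution of the underlying graph. Duke~\cite{Duke} proved that this sequence has no internal zeros, and Gross, Robbins and Tucker~\cite{GRT} conjectured that it is log-concave. Mohar~\cite{Mohar} disproved their conjecture, and there is now even a subcubic outerplanar counterexample~\cite{Zeros}. Whether genus distributions are always unimodal is still open, see~\cite{Wheels,Mohar}.

For general signed graphs both parities occur, and \v{S}ir\'a\v{n}~\cite{Siran} showed that Duke's theorem does not carry over as it stands. In their study of Duke's theorem for signed graphs, Chen and Yang~\cite{CY} noticed that $(g_k(\Sigma))_k$ can fail to be unimodal even after its zeros are removed. They proposed that unimodality is restored once the two parities are separated.

\begin{conjecture}[Chen and Yang {\cite[Section 5]{CY}}]\label{c:even}
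For every signed graph $\Sigma$, the sequence $(g_{2j}(\Sigma))_{j\ge0}$ is unimodal.
\end{conjecture}

\begin{conjecture}[Chen and Yang {\cite[Section 5]{CY}}]\label{c:odd}
For every signed graph $\Sigma$, the sequence $(g_{2j+1}(\Sigma))_{j\ge0}$ is unimodal.
\end{conjecture}

We show that both conjectures are false. The idea is to make one parity rare. In our graphs that parity can occur only if a face runs along the whole of one of several long routes. Conditioning on this event shifts the typical Euler genus by an amount that depends on the route. If the routes are about equally likely, then each of them produces its own peak.

The paper is organized as follows. Section~\ref{s:frag} introduces fragments and their terminal permutations, and gives the rules for composing them.

In Section~\ref{s:counter}, we apply these rules to obtain a counterexample to each conjecture (Theorem~\ref{t:explicit}). Both can be checked by hand.

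In Section~\ref{s:pattern}, we prove that consecutive terms of either sequence can have any prescribed relative order (Theorem~\ref{t:pattern}).

The graphs in these two sections have many $2$-edge-cuts. In Section~\ref{s:three}, we show that the odd-indexed sequence can have arbitrarily many peaks for simple $3$-connected graphs as well (Theorem~\ref{t:three}).

\section{Fragments and terminal permutations}\label{s:frag}

Throughout, probabilities refer to a uniformly random rotation system. Thus the rotations at different vertices are independent.

\begin{definition}[Fragment]
A \emph{fragment} is a cubic graph, with all edges positive, in which edges may have one or two free ends. The free ends are called \emph{terminals}.
\end{definition}

A rotation system turns a fragment into an oriented surface. After the free ends of the bands are removed, its boundary consists of some closed curves, called \emph{closed faces}, and some directed arcs. At each terminal, one arc enters the fragment and one arc leaves it. The \emph{terminal permutation} $\beta$ sends $t$ to the terminal at which the arc entering at $t$ leaves. Joining two terminals into a positive edge connects the entering side of each to the leaving side of the other. Joining them into a negative edge connects the two entering sides, and also the two leaving sides.

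\medskip
\noindent\textbf{Observation.} Suppose that a fragment $H$ is part of a larger fragment or signed graph. Apart from the closed faces of $H$, the way in which the boundary arcs link up depends on the rotation system of $H$ only through $\beta$.
\medskip

To \emph{sever} an edge is to cut its band and let the boundary run around each of the two stumps.

\begin{lemma}\label{l:triangle}
Replacing a cubic vertex by a triangle has the same effect on the terminal permutation and on the number of closed faces as the following random operation. With probability $1/4$, keep the vertex, with a uniformly random rotation, and add one closed face. Otherwise, keep the vertex and sever one of its three edges, chosen uniformly.
\end{lemma}

\begin{proof}
The triangle thickens to an annulus. The rotation at each of its vertices decides to which of the two boundary circles the outgoing edge is attached. With probability $1/4$ all three edges are attached to the same circle. Then the other circle is a closed face, and the three edges are permuted cyclically, in either direction with equal probability. Otherwise one edge is alone on its circle. Then there is no closed face, this edge is fixed, and the other two are exchanged. A vertex with this edge severed behaves in the same way.
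\end{proof}

\begin{definition}[Network]
A \emph{network} is a connected fragment with two terminals. A rotation system of a network is \emph{passing} if $\beta$ exchanges the terminals, and \emph{blocking} otherwise.
\end{definition}

The simplest network is the bare edge $I$, which has no vertices. Apart from its closed faces, a passing network acts like a bare edge and a blocking network acts like a severed edge.

Let $N$ be a network with $v$ vertices. For a given rotation system, let $f$ be the number of closed faces, and let $\gamma$ be the genus of the embedded graph obtained by deleting the two terminal edges. For $N=I$ we put $\gamma=0$. The two arcs close up into one face in the passing case and into two faces in the blocking case. Euler's formula therefore gives
\begin{equation}\label{e:euler}
f=\begin{cases} v/2-2\gamma & \text{if $N$ is passing},\\ v/2-1-2\gamma & \text{if $N$ is blocking}.\end{cases}
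\end{equation}
We set
\[
P_N(x)=\E\big[x^{\gamma}\,\mathbf 1_{\text{passing}}\big],\qquad
B_N(x)=\E\big[x^{\gamma}\,\mathbf 1_{\text{blocking}}\big],\qquad
\Gamma_N=P_N+B_N .
\]
For $N\ne I$, let $\Sigma_N$ be the cubic signed graph obtained by joining the two terminals of $N$ into a negative edge.

\begin{proposition}\label{p:closure}
If $N$ has $v>0$ vertices, then for all $j\ge0$,
\[
g_{2j+1}(\Sigma_N)=2^v\,[x^j]P_N,\qquad g_{2j+2}(\Sigma_N)=2^v\,[x^j]B_N .
\]
\end{proposition}

\begin{proof}
The negative edge connects the starting points of the two arcs, and also their end points. Hence the two arcs always form a single face, and the Euler genus is
\[
2-v+3v/2-(f+1)=v/2+1-f.
\]
By Eq.~\eqref{e:euler}, this is $2\gamma+1$ if $N$ is passing and $2\gamma+2$ if $N$ is blocking. There are $2^v$ rotation systems in all.
\end{proof}

Networks can be combined in two ways. The \emph{series composition} $N_1N_2$ joins a terminal of $N_1$ and a terminal of $N_2$ into a positive edge. We write $N^m$ for $m$ copies of $N$ in series. The \emph{parallel composition} $N_1\parallel N_2$ has two new vertices. Each of them receives one terminal of $N_1$, one terminal of $N_2$ and one new terminal edge.

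\begin{lemma}\label{l:compose}
Write $P_i,B_i,\Gamma_i$ for the polynomials of $N_i$. Then
\begin{align}
P_{N_1N_2}&=P_1P_2, & \Gamma_{N_1N_2}&=\Gamma_1\Gamma_2,\label{e:series}\\
P_{N_1\parallel N_2}&=\tfrac12P_1P_2+x(P_1B_2+B_1P_2), & B_{N_1\parallel N_2}&=\tfrac12P_1P_2+xB_1B_2.\label{e:parallel}
\end{align}
\end{lemma}

\begin{proof}
By the Observation, we may replace each $N_i$ by a bare or a severed edge in order to find the state of the composition and the number of new closed faces. The genus then follows from Eq.~\eqref{e:euler}. The possibilities are as follows.
\begin{center}
\begin{tabular}{|l|l|l|c|c|}
\hline
 & $N_1$ and $N_2$ & composition & new closed faces & $\gamma-\gamma_1-\gamma_2$\\
\hline\hline
series & both passing & passing & 0 & 0\\
 & exactly one passing & blocking & 0 & 0\\
 & both blocking & blocking & 1 & 0\\
\hline\hline
parallel & both passing & passing & 1 & 0\\
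 & both passing & blocking & 0 & 0\\
 & exactly one passing & passing & 0 & 1\\
 & both blocking & blocking & 0 & 1\\
\hline
\end{tabular}
\end{center}
The rotations at the two new vertices matter only when both networks of a parallel composition are passing. In that case the two bare edges form an annulus. With probability $1/2$ the new terminal edges are attached to the same boundary circle, which gives the fourth row. Otherwise we get the fifth row. Summing over the rows proves the lemma.
\end{proof}

\begin{corollary}\label{c:shift}
For $N\neq I$ and $j\ge 0$, we have $g_{2j+2}(\Sigma_{I\parallel N})=2\,g_{2j+1}(\Sigma_N)$.
\end{corollary}

\begin{proof}
Since $P_I=1$ and $B_I=0$, Eq.~\eqref{e:parallel} gives $B_{I\parallel N}=P_N/2$. The network $I\parallel N$ has two more vertices than $N$. Now apply Proposition~\ref{p:closure}.
\end{proof}

\begin{example}\label{x:basic}
The \emph{bead} $M=I\parallel I$ has $P_M=B_M=1/2$. Hence
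\[
P_{M^k}=2^{-k},\qquad \Gamma_{M^k}=1 .
\]
The \emph{diamond} $D$ is obtained from $M$ by replacing one vertex by a triangle, so it has four vertices. We apply Lemma~\ref{l:triangle}.
\begin{itemize}
\item If the vertex is kept intact, then $D$ is either passing with $f=2$ or blocking with $f=1$. Each outcome has total probability $1/8$.
\item With probability $1/4$ the terminal edge is severed. Then $D$ is blocking with $f=1$.
\item With probability $1/2$ one of the parallel edges is severed. Then $D$ is passing with $f=0$.
\end{itemize}
By Eq.~\eqref{e:euler},
\[
P_D=\frac{1+4x}{8},\qquad B_D=\frac38,\qquad \Gamma_D=\frac{1+x}{2}.
\]
\end{example}

A network $N\ne I$ composed from copies of $I$ and $D$ can be drawn in a disc with its terminals on the boundary, and each of its edges lies on a path between the terminals. Thus $\Sigma_N$ is planar and $2$-connected.

\medskip
\noindent\textbf{Remark.} Up to normalization, $P_N$ and $B_N$ are partial genus distributions, a device used by Furst, Gross and Statman~\cite{FGS}. Rules of the kind in Lemma~\ref{l:compose} were developed by Gross, Kotrb\v{c}\'ik and Sun~\cite{GKS}; see also Carr and Mohar~\cite{CM} on cubic graphs with small cuts. Closed strings of beads are necklaces in the sense of Gross, Klein and Rieper~\cite{GKR}. We have included the proofs to keep the paper self-contained.

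\section{Counterexamples to the conjectures of Chen and Yang}\label{s:counter}

A string of beads has the same genus whether or not it is passing. A diamond has genus $1$ with probability $1/2$, but with probability $4/5$ given that it is passing. So we place a string of each kind in parallel.

\begin{theorem}\label{t:explicit}
Conjectures~\ref{c:even} and~\ref{c:odd} are false. More precisely, let $N=D^{12}\parallel M^{8}$. Then $\Sigma_N$ has $66$ vertices and satisfies
\[
(g_{17},\,g_{19},\,g_{21})=2^{37}\cdot(506583,\ 505780,\ 560736),
\]
while $\Sigma_{I\parallel N}$ has $68$ vertices and satisfies
\[
(g_{18},\,g_{20},\,g_{22})=2^{38}\cdot(506583,\ 505780,\ 560736).
\]
Both signed graphs are cubic, planar and $2$-connected, and have exactly one negative edge.
\end{theorem}

\begin{proof}
The network $N$ has $12\cdot4+8\cdot2+2=66$ vertices. Put $p=2^{-8}$. Lemma~\ref{l:compose} gives
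\[
P_N=\frac p2\,P_D^{12}+x\Big((1-p)P_D^{12}+p\big(\Gamma_D^{12}-P_D^{12}\big)\Big).
\]
Substituting the values from Example~\ref{x:basic}, we obtain
\[
2^{45}P_N=(1+508x)(1+4x)^{12}+2^{25}x(1+x)^{12}.
\]
The binomial coefficients $\binom{12}{i}$ for $i=7,8,9,10$ are $792,495,220,66$. Therefore
\begin{align*}
2^{29}[x^{8}]P_N&=495+127\cdot792+512\cdot792=506583,\\
2^{29}[x^{9}]P_N&=4\cdot220+508\cdot495+512\cdot495=505780,\\
2^{29}[x^{10}]P_N&=16\cdot66+2032\cdot220+512\cdot220=560736.
\end{align*}
The stated values follow from Proposition~\ref{p:closure} and Corollary~\ref{c:shift}. In each triple the middle term is smaller than both of its neighbours.
\end{proof}

\noindent\textbf{Remark.} Subdividing a positive edge does not change any $g_k$, so there are simple subcubic counterexamples too.

The computation also says something about ordinary orientable embeddings. Join the terminals of $N$ into a positive edge $e$ instead. The passing rotation systems are then those in which $e$ lies on two distinct faces, and they have genus $\gamma$. Hence the number of embeddings of genus $j$ in which a given edge lies on two faces need not be unimodal in $j$.

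\section{Prescribing the order of consecutive terms}\label{s:pattern}

We now put many routes in parallel. In the limit, the genus of each route will be constant, but will fall short of this constant by a Poisson variable when the route is conditioned to be passing.

\begin{lemma}\label{l:many}
Let $N=N_1\parallel(N_2\parallel(\cdots\parallel N_r))$. Then
\[
P_N=x^{r-1}\sum_{i=1}^r P_{N_i}\prod_{j\ne i}B_{N_j}+R,
\]
where $R$ has nonnegative coefficients and $R(1)\le\big(\sum_i P_{N_i}(1)\big)^2$.
\end{lemma}

\begin{proof}
We use the last two rows of the table in Lemma~\ref{l:compose} repeatedly. If no $N_i$ is passing, then $N$ is blocking. If exactly one is passing, then $N$ is passing and $\gamma=r-1+\sum_i\gamma_i$. Let $R$ be the contribution of the remaining cases. In those cases at least two of the $N_i$ are passing, which has probability at most $\sum_{i<j}P_{N_i}(1)P_{N_j}(1)$.
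\end{proof}

\begin{lemma}\label{l:poisson}
Let $s_1,\dots,s_r$ be positive dyadic rationals, not necessarily distinct. For all large $k$ there are a network $N^{(k)}$, composed from copies of $I$, and integers $h_k$ and $L_k$, such that $h_k\to\infty$ and, for every fixed $j\ge0$,
\[
\lim_{k\to\infty}2^{L_k}\,[x^{h_k-j}]P_{N^{(k)}}=\sum_{i=1}^r e^{-4s_i}\frac{s_i^{\,j}}{j!}.
\]
\end{lemma}

\begin{proof}
Put $p=2^{-k}$, $y=1/x$ and $C=M^k\parallel M^k$. By Eq.~\eqref{e:parallel},
\[
P_C=2px\,(1-p+py/4),\qquad \Gamma_C=x\,(1-p^2+p^2y).
\]
For large $k$ the numbers $m_i=4s_i/p$ are integers. Let
\[
L_k=(k-1)\max_i m_i,\qquad N_i=C^{m_i}M^{L_k-(k-1)m_i}.
\]
Since $2p=2^{-(k-1)}$, Eq.~\eqref{e:series} gives
\[
2^{L_k}x^{-m_i}P_{N_i}=(1-p+py/4)^{m_i},\qquad x^{-m_i}\Gamma_{N_i}=(1-p^2+p^2y)^{m_i}.
\]
These are polynomials in $y$. As $k\to\infty$ they converge coefficientwise to $e^{-4s_i}e^{s_iy}$ and to $1$, respectively. Moreover $P_{N_i}(1)\le2^{-L_k}\to0$, so $x^{-m_i}B_{N_i}$ also converges to $1$.

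Let $N^{(k)}$ be the parallel composition of $N_1,\dots,N_r$ as in Lemma~\ref{l:many}, and let $h_k=r-1+\sum_i m_i$. The remainder in that lemma satisfies $2^{L_k}R(1)\le r^22^{-L_k}\to0$. Hence $2^{L_k}x^{-h_k}P_{N^{(k)}}$ converges coefficientwise to $\sum_i e^{-4s_i}e^{s_iy}$.
\end{proof}

\begin{theorem}\label{t:pattern}
Let $b_0,\dots,b_n$ be distinct real numbers, and fix a parity. There are a planar $2$-connected cubic signed graph $\Sigma$ with exactly one negative edge, and an integer $H>2n$ of the given parity, such that for all $0\le i,j\le n$,
\[
g_{H-2i}(\Sigma)<g_{H-2j}(\Sigma)\quad\Longleftrightarrow\quad b_i<b_j .
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{c:shift}, it is enough to treat odd $H$.

The Gram matrix of $1,s,\dots,s^n$ on $[0,1]$ is invertible. So there is a polynomial $q$ with $\int_0^1s^jq(s)\,ds=j!\,b_j$ for $0\le j\le n$. For small $\delta>0$, the function
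\[
w(s)=e^{-s}+\delta\, q(s)\,\mathbf 1_{[0,1]}(s)
\]
is positive on $[0,\infty)$. The numbers
\[
\int_0^\infty\frac{s^j}{j!}\,w(s)\,ds=1+\delta b_j\qquad(0\le j\le n)
\]
have the same relative order as the $b_j$.

This order is given by finitely many strict inequalities. It therefore persists when the integrals are truncated far out and replaced by fine Riemann sums $\sum_{s\in S}w_s s^j/j!$, where $S$ is a finite set of positive dyadic rationals and all $w_s>0$. After a further small perturbation we may assume that $w_s=c_se^{-4s}/c$, with positive integers $c_s$ and $c$.

Apply Lemma~\ref{l:poisson} to the list that contains each $s\in S$ exactly $c_s$ times. For large $k$, the coefficients $[x^{h_k-j}]P_{N^{(k)}}$ with $0\le j\le n$ have the same relative order as the $b_j$. By Proposition~\ref{p:closure}, we can take $\Sigma=\Sigma_{N^{(k)}}$ and $H=2h_k+1$.
\end{proof}

In particular, either sequence can have arbitrarily many peaks. Theorem~\ref{t:pattern} is in the spirit of the result of Alavi, Malde, Schwenk and Erd\H{o}s~\cite{AMSE} that the numbers of independent sets of each size in a graph can have any relative order. Their result prescribes the whole sequence, whereas ours prescribes a stretch of any given length.

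\section{Three-connected signed graphs}\label{s:three}

To avoid $2$-edge-cuts, we use routes that consist of two rails joined by rungs. We analyse them with transfer matrices, as is usual for linear families of graphs~\cite{FGS,Stahl}.

Start from two bare edges, the \emph{rails}. The first has terminals $1$ and $3$, and the second has terminals $2$ and $4$. We call $1,2$ the left terminals and $3,4$ the right terminals. To \emph{add a rung} is to subdivide both rails next to the right terminals and join the two new vertices.

\begin{definition}[Ladder]
A \emph{$K$-block} is a rung. A \emph{$Q$-block} consists of two successive rungs, where the end of the second rung on the first rail is replaced by a triangle. A \emph{ladder} is a fragment obtained from the two rails by adding blocks successively.
\end{definition}

The \emph{rank} of a rotation system of a ladder is the number of arcs that run from left to right. It equals $2$ minus the number of arcs from left to left, and also $2$ minus the number of arcs from right to right. Hence the rank cannot increase when the ladder is extended at either end. In ranks $0$ and $1$, we say that the right end has \emph{type $a$} if $\beta$ fixes $3$ or $4$, and \emph{type $b$} otherwise. This gives five classes, denoted $2$, $1a$, $1b$, $0a$ and $0b$.

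The transfer matrix of an operation has rows indexed by the old class and columns by the new class. Its entries are transition probabilities, weighted by a factor $z$ for each new closed face. We denote its diagonal blocks for ranks $0$ and $1$ by the subscripts $0$ and $1$, listing type $a$ first.

\begin{lemma}\label{l:transfer}
When a block is added, the joint distribution of the new class and the number of new closed faces depends only on the old class. Rank $2$ is preserved with probability at most $1/2$. The other diagonal blocks of the two transfer matrices are
\[
K_0=\begin{pmatrix}0&1\\ \frac12&\frac z2\end{pmatrix},\qquad
K_1=\begin{pmatrix}0&1\\ \frac12&\frac z4\end{pmatrix},
\]
\[
Q_0=\frac14\begin{pmatrix}\frac{3z}2&2+\frac{z^2}2\\[2pt] 1+\frac{3z^2}4&2z+\frac{z^3}4\end{pmatrix},\qquad
Q_1=\frac14\begin{pmatrix}z&2+\frac{z^2}4\\[2pt] 1+\frac{z^2}4&\frac{5z}4+\frac{z^3}{16}\end{pmatrix}.
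\]
\end{lemma}

\begin{proof}
Each end of a new rung is attached to the entering or to the leaving side of its rail, and the rung exchanges the continuations of the two chosen sides. There are four equally likely cases.
\begin{itemize}
\item Both sides are entering. Then $\beta$ becomes $\beta\circ(3\ 4)$, and no face is closed.
\item Both sides are leaving. Then $\beta$ becomes $(3\ 4)\circ\beta$, and no face is closed.
\item The sides are the entering side at $i$ and the leaving side at $j$, where $(i,j)$ is $(3,4)$ or $(4,3)$. Then there is a new arc from $i$ to $j$, and the old arc leaving at $j$ continues as the old arc entering at $i$. A face is closed if and only if $\beta(i)=j$. We call these two cases \emph{mixed}.
\end{itemize}
From class $2$, the first two cases preserve the rank and the mixed cases lead to $1b$. From type $a$, all four cases lead to type $b$ in the same rank and close no face. From type $b$, the first two cases lead to type $a$ in the same rank. From $0b$, both mixed cases close a face and lead to $0b$. From $1b$, one mixed case closes a face and leads to $1b$, while the other leads to $0b$. This proves the claims for a $K$-block.

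Next let $J$ be the operation of adding a rung and then severing the first rail to the right of it. Severing creates a new arc from $3$ to $3$, and joins the old arc leaving at $3$ to the old arc entering at $3$. Its effect is as follows.
\begin{itemize}
\item Class $2$ becomes $1a$, and type $b$ becomes type $a$ in the same rank. No face is closed.
\item If $\beta(3)=3$, then a face is closed and $\beta$ is unchanged.
\item In class $1a$ with $\beta(4)=4$, the result is $0a$ and no face is closed.
\end{itemize}
A rung produces class $1a$ only from $1b$, and then $\beta(3)=3$ and $\beta(4)=4$ each have probability $1/4$. So the effect of $J$ also depends only on the old class, and
\[
J_0=\begin{pmatrix}1&0\\ z&0\end{pmatrix},\qquad J_1=\begin{pmatrix}1&0\\ \frac z2&0\end{pmatrix}.
\]

Finally, apply Lemma~\ref{l:triangle} to the triangle of a $Q$-block. Each of the following has probability $1/4$: the second rung is intact and a face is added; the second rung is severed; the first rail is severed after the second rung; the first rail is severed between the two rungs. Hence
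\[
Q=\tfrac14\big(zK^2+K+KJ+JK\big).
\]
These matrices are block triangular with respect to the rank, so the same identity holds for their diagonal blocks. This yields $Q_0$ and $Q_1$.
\end{proof}

For $z>0$, let $\lambda_i(z)$ and $\mu_i(z)$ be the Perron eigenvalues of $K_i$ and $Q_i$. The numbers $\lambda_0$, $\lambda_1$, $4\mu_0$ and $4\mu_1$ are, in this order, the larger roots of
\begin{gather*}
T^2-\tfrac z2T-\tfrac12,\qquad T^2-\tfrac z4T-\tfrac12,\\
T^2-\big(\tfrac{7z}2+\tfrac{z^3}4\big)T+z^2-2,\qquad
T^2-\big(\tfrac{9z}4+\tfrac{z^3}{16}\big)T+\tfrac{z^2}2-2 .
\end{gather*}
They are analytic near $z=1$. The larger root $T$ of $T^2-A(z)T+B(z)$ has logarithmic derivative $(A'-B'/T)/(2T-A)$. At $z=1$ we obtain the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
 & value & logarithmic derivative\\
\hline\hline
$\lambda_0$ & $1$ & $1/3$\\
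$\lambda_1$ & $(1+\sqrt{33})/8=0.8430\ldots$ & $1/\sqrt{33}=0.1740\ldots$\\
\hline
$\mu_0$ & $1$ & $15/17$\\
$\mu_1$ & $(37+\sqrt{2905})/128=0.7101\ldots$ & $0.6190\ldots$\\
\hline
\end{tabular}
\end{center}
Put $c_K=-\log\lambda_1(1)=0.1707\ldots$ and $c_Q=-\log\mu_1(1)=0.3422\ldots$, and define
\[
\theta_K=\frac1{c_K}\Big(\frac13-\frac{\lambda_1'(1)}{\lambda_1(1)}\Big)=0.93\ldots,\qquad
\theta_Q=\frac1{c_Q}\Big(\frac{15}{17}-\frac{\mu_1'(1)}{\mu_1(1)}\Big)=0.76\ldots.
\]
All that we need about these two numbers is
\begin{equation}\label{e:gap}
\theta_K-\theta_Q>1/10 .
\end{equation}

\begin{lemma}\label{l:deviation}
Fix $0<\tau<1$. Consider the ladder made of $k=\lfloor\tau n/c_K\rfloor$ $K$-blocks followed by $l=\lfloor(1-\tau)n/c_Q\rfloor$ $Q$-blocks. Let $X$ be its number of closed faces and $A$ the event that its rank is positive. Put
\[
m=k/3+15\,l/17,\qquad \theta=\tau\theta_K+(1-\tau)\theta_Q .
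\]
Then $\Pr(A)=e^{-n+o(n)}$. Moreover, for every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$,
\[
\Pr\big(|X-m|>\varepsilon n\big)\le e^{-\delta n},\qquad
\Pr\big(A\text{ and }|X-(m-\theta n)|>\varepsilon n\big)\le e^{-(1+\delta)n}.
\]
\end{lemma}

\begin{proof}
The transfer matrices are block triangular, and $\lambda_1(1)$ and $\mu_1(1)$ lie strictly between $1/2$ and $1$. So for $z$ near $1$, the full matrices have spectral radii $\lambda_0(z)$ and $\mu_0(z)$. Their restrictions to the classes of positive rank have spectral radii $\lambda_1(z)$ and $\mu_1(z)$. For each such $z$ we get
\begin{equation}\label{e:mgf}
\E[z^X]\le\lambda_0(z)^k\mu_0(z)^l\,e^{o(n)},\qquad
\E[z^X\mathbf 1_A]\le\lambda_1(z)^k\mu_1(z)^l\,e^{o(n)} .
\end{equation}
Taking $z=1$ gives $\Pr(A)\le e^{-n+o(n)}$. For the lower bound, note that the first rung leads to class $1b$ with probability $1/2$. The matrices $K_1$ and $Q_1$ have positive Perron eigenvectors, so all row sums of their powers are within constant factors of the corresponding powers of $\lambda_1$ and $\mu_1$. Thus $\Pr(A)$ is at least a positive constant times $\lambda_1(1)^k\mu_1(1)^l\ge e^{-n}$.

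Now put $z=e^t$. The logarithms of the two bounds in Eq.~\eqref{e:mgf} are
\[
mt+O(nt^2)+o(n)\qquad\text{and}\qquad -n+(m-\theta n)t+O(nt^2)+o(n).
\]
Choose $t_0>0$ so small that the $O(nt^2)$ terms are at most $\varepsilon nt_0/2$ when $t=\pm t_0$. Markov's inequality for these two values of $t$ gives both estimates, with $\delta=\varepsilon t_0/4$.
\end{proof}

\begin{theorem}\label{t:three}
For every $r\ge2$, there is a signed graph $\Sigma$ whose underlying graph is simple, cubic, planar and $3$-connected, and for which $(g_{2j+1}(\Sigma))_{j\ge0}$ has at least $r$ peaks.
\end{theorem}

\begin{proof}
Let $n$ be large. For $1\le i\le r$, let $L_i$ be the ladder of Lemma~\ref{l:deviation} with $\tau=i/(r+1)$, and let $X_i,A_i,m_i,\theta_i$ be the associated quantities. Let $L_i^+$ be obtained from $L_i$ by adding two more rungs at each end.

Take two cycles $u_1\cdots u_{2r+1}$ and $w_1\cdots w_{2r+1}$, together with the edge $u_{2r+1}w_{2r+1}$. Attach the terminals $1,2,3,4$ of $L_i^+$ to $u_{2i-1},u_{2i},w_{2i-1},w_{2i}$, respectively. Make the edges at the terminals $1$ and $2$ of each $L_i^+$ negative, and all other edges positive. This defines $\Sigma$.

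The underlying graph arises from a prism by two operations: subdividing two edges of a face and joining the new vertices, and replacing a vertex by a triangle. Both operations preserve the class of simple $3$-connected planar cubic graphs.

Let $O$ be the event that the Euler genus of $\Sigma$ is odd.

\medskip
\noindent\emph{Claim 1.} $O\subseteq A_1\cup\dots\cup A_r$.
\smallskip

If no $A_i$ holds, then every $L_i^+$ has rank $0$, so its terminal permutation either fixes $1$ and $2$ or exchanges them. In both cases, the pairing of the four sides at these terminals is unchanged when the entering and leaving sides are swapped at both of them. Thus making all edges positive does not change the number of faces, and the Euler genus is even.

\medskip
\noindent\emph{Claim 2.} $\Pr(O\cap A_i)\ge e^{-n+o(n)}$ for every $i$.
\smallskip

Fix rotation systems of $L_1,\dots,L_r$ such that only $L_i$ has positive rank. By Lemma~\ref{l:deviation}, these choices have total probability $e^{-n+o(n)}$.

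We use the transitions found in the proof of Lemma~\ref{l:transfer}. Two rungs lead from any class of positive rank to $1a$, and from any class of rank $0$ to $0a$, with probability at least $1/8$. We apply this at the right end of each ladder and then, by symmetry, at the left end. The second step preserves the rank, so it does not alter the arcs from right to right. Hence, with probability at least $64^{-r}$, the terminal permutation of $L_i^+$ is a transposition of a left and a right terminal, and that of every other $L_j^+$ is the identity.

In this situation $\Sigma$ behaves, apart from the closed faces of the ladders, like two cycles joined by one positive and one negative edge. With probability at least $2^{-4r-2}$, the rotations on the two cycles embed the all-positive version of this reduced graph in the plane. The edge representing $L_i^+$ then lies on two distinct faces, and twisting it merges them. So $\Sigma$ has one face fewer than its all-positive version with the same rotation system, and its Euler genus is odd. This proves the claim.

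\medskip
Let $F$ be the number of faces of $\Sigma$. Every face that is not a closed face of some $L_j$ uses one of $O(r)$ edges outside these ladders. Hence $F=\sum_jX_j+O(r)$. Put $\eta=1/(40(r+1))$ and
\[
W_i=\Big\{t\in\mathbb Z:\ \Big|t-\sum_jm_j+\theta_in\Big|\le\eta n\Big\}.
\]
By Eq.~\eqref{e:gap}, we have $\theta_{i+1}-\theta_i>4\eta$. So the intervals $W_i$ are disjoint, and consecutive ones are more than $2\eta n$ apart.

Apply Lemma~\ref{l:deviation} with $\varepsilon=\eta/(r+1)$. For large $n$, if $F\notin W_i$, then either $|X_i-(m_i-\theta_in)|>\varepsilon n$, or $|X_j-m_j|>\varepsilon n$ for some $j\ne i$. The ladders are independent, so there is $\delta'>0$ such that
\[
\Pr(A_i\text{ and }F\notin W_i)\le e^{-(1+\delta')n}
\]
for all $i$ and all large $n$. Together with the two claims, this gives
\[
\Pr(O\text{ and }F\in W_i)\ge e^{-n+o(n)},\qquad
\Pr\Big(O\text{ and }F\notin\bigcup_iW_i\Big)\le r\,e^{-(1+\delta')n}.
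\]

The Euler genus is a constant minus $F$, so $O$ simply prescribes the parity of $F$. Since $|W_i|=O(n)$, each $W_i$ contains a value of this parity with probability at least $e^{-n+o(n)}$. Between any two consecutive intervals there is a value of the same parity with probability at most $re^{-(1+\delta')n}$. For large $n$ we therefore have at least $r$ peaks.
\end{proof}

\section{Conclusion}

We have shown that separating the parities does not make the Euler genus distribution of a signed graph unimodal. With a single negative edge, a stretch of consecutive terms of either parity can have any relative order. For the odd parity, the number of peaks is unbounded even among simple $3$-connected planar cubic graphs.

All our constructions rely on the chosen parity being rare. When every edge is positive the Euler genus is always even, so the method does not decide whether genus distributions of ordinary graphs are unimodal. That question remains open. We also do not know whether Conjecture~\ref{c:even} fails for some $3$-connected signed graph.

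\end{document}
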